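# Ringel duality over arbitrary interval-finite posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marko and Zubkov constructed Ringel duals for certain highest weight categories with finitely generated weight poset. Brundan and Stroppel extended this to a duality between upper finite and lower finite categories. We remove the one-sided finiteness assumption. Ringel duality becomes an involution on a class of topological quasi-hereditary algebras over arbitrary interval-finite posets, and this class covers every split highest weight category of Cline, Parshall and Scott. The Ringel functor is an Ext-preserving equivalence on all good modules, and it extends to unbounded complexes. The duality fails over every poset that is not interval-finite.

## 1. Introduction

### 1.1. Previous results

Ringel duality for finite posets is due to Ringel [Ri]. The highest weight categories of Cline, Parshall and Scott [CPS], however, are defined over any *interval-finite* poset. The following is known for infinite posets.

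* Marko and Zubkov [MZ, Theorems 5.4 and 5.12] assume a finitely generated poset in which each element has finitely many predecessors, costandard objects of finite length, and a Chevalley duality. They show that the Ringel dual is quasi-hereditary. They also show that the Ringel functor preserves Ext between costandardly filtered modules with finite multiplicities. They expect this functor to be an equivalence onto the standardly filtered modules.
* Brundan and Stroppel [BS, Theorems 4.25, 4.27, 4.34] prove the strongest duality theorem I know of. It exchanges *upper finite* and *lower finite* highest weight categories, in which all sets $\{\mu\ge\lambda\}$, respectively $\{\mu\le\lambda\}$, are finite. It also covers essentially finite categories, whose indecomposable projectives and injectives have finite length, under a further "tilting-bounded" hypothesis. They treat stratified categories too, which we do not.
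* Bounded derived forms of that duality appear in [FG] and, for upper finite truncations of modular category $\mathcal O$, in [Zh].

These theorems apply only after truncation to the motivating example of [MZ], the rational $GL(m|n)$-supermodules in characteristic $p>2$ (with $m\ge2$, $n\ge1$). The same is true of category $\mathcal O$ for an affine Kac–Moody algebra at the critical level.

### 1.2. Definitions

Let $k$ be any field. Categories and functors are $k$-linear. Let $\Lambda$ be an interval-finite poset of any cardinality. The letter $\Gamma$ denotes a finitely generated ideal (lower set). Unless stated otherwise, $\Omega$ denotes a finitely generated coideal (upper set). Thus $\Gamma\cap\Omega$ is finite.

Consider an algebra $A=\bigoplus_{\lambda,\mu\in\Lambda}e_\lambda Ae_\mu$ with orthogonal idempotents $e_\lambda$, a linear topology on each $e_\lambda Ae_\mu$, and continuous multiplication. Let $J_\Gamma$ be the componentwise closure of $\sum_{\nu\notin\Gamma}Ae_\nu A$. Put
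$$A_\Gamma=A/J_\Gamma,\qquad P_\Gamma(\lambda)=A_\Gamma e_\lambda,\qquad \Delta(\lambda)=A_{\le\lambda}e_\lambda .$$

**Definition.** The algebra $A$ is *$\Lambda$-quasi-hereditary* if the following hold.

* **(Q1)** Each $e_\lambda A_\Gamma e_\mu$ is finite-dimensional and discrete, and $e_\lambda Ae_\mu\to\varprojlim_\Gamma e_\lambda A_\Gamma e_\mu$ is a homeomorphism.
* **(Q2)** $\dim e_\lambda\Delta(\lambda)=1$, and $\bigoplus_{\mu\ne\lambda}e_\mu\Delta(\lambda)$ is a submodule of $\Delta(\lambda)$.
* **(Q3)** For $\lambda\in\Gamma$, the kernel of $P_\Gamma(\lambda)\to\Delta(\lambda)$ has a finite filtration with factors $\Delta(\mu)$, $\mu>\lambda$.

The second part of (Q2) normalizes $A$ to be basic. Isomorphisms of such algebras are required to be homeomorphisms and to preserve the labelled idempotents.

All modules satisfy $M=\bigoplus e_\lambda M$. We write $M^\vee=\bigoplus(e_\lambda M)^*$, and similarly for right modules. Put $\nabla(\lambda)=(e_\lambda A_{\le\lambda})^\vee$.

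Let $O_\Gamma M$ be the submodule annihilated by $J_\Gamma$. Let $\operatorname{Dis}A$ be the category of *discrete* left modules, those with $M=\bigcup_\Gamma O_\Gamma M$. The symbol $\operatorname{Ext}_A$ refers to this category. A discrete module $M$ is *good* if $\operatorname{Ext}^1_A(\Delta(\lambda),M)=0$ for all $\lambda$. Let $\mathcal F(A)$ be the category of discrete modules with a finite $\Delta$-filtration.

A *standard system* over $\Lambda$ is an essentially small exact category $\mathcal F$ with objects $\Delta(\lambda)$ such that:

* every object is a finite iterated extension of the $\Delta(\lambda)$, and $\operatorname{End}\Delta(\lambda)=k$;
* $\operatorname{Hom}(\Delta(\lambda),\Delta(\mu))$ is finite-dimensional, and is zero unless $\lambda\le\mu$;
* $\operatorname{Ext}^1(\Delta(\lambda),\Delta(\mu))$ is finite-dimensional, and is zero unless $\lambda<\mu$.

Equivalences of standard systems are equivalences of exact categories that preserve labels. The opposite of a standard system is a standard system over $\Lambda^{\rm op}$.

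### 1.3. Results

**Theorem A (duality).** *Let $A$ be $\Lambda$-quasi-hereditary.*

1. *For each $\lambda$ there is, up to isomorphism, a unique indecomposable good module $T(\lambda)\supseteq\Delta(\lambda)$ such that $T(\lambda)/\Delta(\lambda)$ has a continuous well-ordered $\Delta$-filtration. The algebra*
$$A^\natural=\bigoplus_{\lambda,\mu}\operatorname{Hom}_A(T(\lambda),T(\mu)),$$
*with composition and the topology of pointwise convergence, is $\Lambda^{\rm op}$-quasi-hereditary.*
2. *We have $A^{\natural\natural}\cong A$. Moreover $A^{\rm op}$ is $\Lambda$-quasi-hereditary, and $(A^{\rm op})^\natural\cong(A^\natural)^{\rm op}$.*
3. *The assignment $A\mapsto\mathcal F(A)$ is a bijection from isomorphism classes of $\Lambda$-quasi-hereditary algebras to equivalence classes of standard systems over $\Lambda$. It satisfies $\mathcal F(A^\natural)\simeq\mathcal F(A)^{\rm op}$.*

The Ringel dual in the convention of [MZ] corresponds to $(A^\natural)^{\rm op}$. Write $R=A^\natural$, with idempotents $f_\lambda$. Its standard and costandard right modules are
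$$\Delta^r(\lambda)=f_\lambda R_{\ge\lambda},\qquad \nabla^r(\lambda)=\Delta_R(\lambda)^\vee .$$
The Ringel functor
$$\Psi M=\bigoplus_\lambda\operatorname{Hom}_A(T(\lambda),M)$$
takes values in the abelian category of right $R$-contramodules. These are modules with infinite summation operations, defined in §5.2.

**Theorem B (the Ringel functor).**

1. *$\Psi$ is an equivalence of exact categories from all good $A$-modules onto the contramodules $N$ with $\operatorname{Ext}^1(N,\nabla^r(\lambda))=0$ for all $\lambda$. It sends $T(\lambda)$ to $f_\lambda R$ and $\nabla(\lambda)$ to $\Delta^r(\lambda)$.*
2. *For all good $M,M'$ and all $i\ge0$, we have $\operatorname{Ext}^i_A(M,M')\cong\operatorname{Ext}^i(\Psi M,\Psi M')$.*
3. *Say that $M$ has finite type if every $\operatorname{Hom}(\Delta(\lambda),M)$ is finite-dimensional. There is an exact duality $D$ between good modules of finite type over $A$ and over $R$, with $\Psi M\cong(DM)^\vee$. It preserves all Ext groups, reversing the arguments. It exchanges the modules $T(\lambda)$ on either side with the injective hulls of the simple modules on the other.*

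Part (3) is a form of the equivalence expected in [MZ], without their hypotheses.

For the derived statement, we define two Verdier quotients of homotopy categories of unbounded complexes.

* $D^{\rm si}(A)$ is the homotopy category of injectives in $\operatorname{Dis}A$, modulo the complexes $I$ for which every $O_\Gamma I$ is acyclic.
* $D_{\rm si}(R)$ is the homotopy category of free contramodules, modulo the complexes whose reduction modulo every $J_\Omega$ is acyclic.

**Theorem C (unbounded complexes).** *The equivalence of Theorem B(1) extends to a triangle equivalence $D^{\rm si}(A)\simeq D_{\rm si}(R)$. The left side contains $D^+(\operatorname{Dis}A)$ as a full subcategory. The right side contains the bounded above derived category of contramodules as a full subcategory.*

*If $\Lambda$ is upper finite, as in [MZ], the equivalence identifies the unbounded derived category $D(\operatorname{Mod}A)$ with the homotopy category of free $R$-contramodules.*

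**Theorem D (scope and sharpness).**

1. *Let $\mathcal C$ be a highest weight category in the sense of [CPS] whose simple objects have endomorphism ring $k$. Then $\mathcal C$ is equivalent to the category of locally finite modules in $\operatorname{Dis}A$ for a $\Lambda$-quasi-hereditary algebra $A$, compatibly with costandard objects.*
2. *Over any poset $\Lambda$ that is not interval-finite, there is an algebra $A$ satisfying (Q1)–(Q3) that has no Ringel dual. Precisely, no $R$ satisfying (Q1)–(Q3) over $\Lambda^{\rm op}$ has $\mathcal F(R)\simeq\mathcal F(A)^{\rm op}$.*

### 1.4. What is new, and what is borrowed

The new results are the duality without one-sided finiteness or boundedness hypotheses, Theorems B and C in that generality, and the sharpness statement.

Several ideas come from elsewhere. Theorem A(3) is an infinite form of Dlab–Ringel standardization [DR]. Dyer [Dy] builds highest weight categories, in a weak general sense, as left exact functors on a stratified exact category, and discusses tilting modules there. Bodzenta and Bondal [BB] explain finite Ringel duality through envelopes of exact categories. Section 2 follows this viewpoint.

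The construction of $T(\lambda)$ by universal extensions follows [Ri, So, MZ, BS], and I do not claim the existence of tilting modules as new. Contramodules as the target of a tilting functor come from [PS]. The quotient categories in Theorem C are modelled on Positselski's semiderived categories [Po].

## 2. Envelopes and good objects

Fix a standard system $\mathcal F$, and call its admissible epimorphisms *deflations*. An *envelope* of $\mathcal F$ is a Grothendieck category $\mathcal G$ that contains $\mathcal F$ as a full extension-closed subcategory, induces its exact structure, and satisfies two conditions.

* **(E1)** The objects of $\mathcal F$ are finitely generated, and they generate $\mathcal G$.
* **(E2)** For every epimorphism $M\to X$ with $X\in\mathcal F$, some deflation $Y\to X$ of $\mathcal F$ factors through it.

Let $\operatorname{Lex}\mathcal F$ be the category of left exact functors $\mathcal F^{\rm op}\to\operatorname{Vect}_k$.

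**Lemma 2.1.** *$\operatorname{Lex}\mathcal F$ is an envelope. For any envelope $\mathcal G$, the functor $y:M\mapsto\operatorname{Hom}(-,M)|_{\mathcal F}$ is an equivalence $\mathcal G\simeq\operatorname{Lex}\mathcal F$.*

*Proof.* We use the Gabriel–Quillen theorem [Bü, Appendix A]. It says that $\operatorname{Lex}\mathcal F$ is the Grothendieck category of additive sheaves for the topology given by deflations, and that the Yoneda embedding preserves and reflects exactness and has extension-closed image. Condition (E2) is local surjectivity of sheaf epimorphisms. Condition (E1) follows from the Yoneda lemma, since filtered colimits are computed pointwise.

Now let $\mathcal G$ be any envelope. By the Gabriel–Popescu theorem, $y$ embeds $\mathcal G$ fully faithfully in the category of all linear functors on $\mathcal F^{\rm op}$, and has an exact left adjoint $Q$.

Suppose $QZ=0$ and $z\in Z(X)$. Since $Q$ is exact, the maps $Y\to X$ in $\mathcal F$ that kill $z$ are jointly epimorphic in $\mathcal G$. By (E2) and (E1), some deflation factors through a finite sum of them. So some deflation kills $z$.

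For a left exact functor $G$, apply this to the kernel and cokernel of the unit $G\to yQG$. The kernel vanishes because $G$ sends deflations to injections. Given $x\in yQG(X)$, there is a deflation $p:Y\to X$ with $p^*x\in G(Y)$. This element restricts to zero on $\ker p$, so it equals $p^*x'$ for some $x'\in G(X)$. Hence $x=x'$, and $G\cong yQG$. ∎

Fix an envelope $\mathcal G$, and define good objects as in §1.2. For $\Sigma\subseteq\Lambda$, let $\operatorname{Filt}_\Sigma$ consist of the objects with a continuous well-ordered ascending filtration whose factors are $\Delta(\mu)$, $\mu\in\Sigma$. Let $\mathcal F_\Sigma$ consist of those with a finite such filtration. Put $\operatorname{Filt}=\operatorname{Filt}_\Lambda$.

We use Eklof's lemma (see [SS]): for fixed $M$, the class of $Y$ with $\operatorname{Ext}^1(Y,M)=0$ is closed under continuous well-ordered filtrations.

**Lemma 2.2.**

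(a) *$M$ is good if and only if $\operatorname{Hom}(-,M)$ is exact on $\mathcal F$. Good objects are closed under sums, products, extensions, and cokernels of monomorphisms.*

(b) *A map of good objects that is surjective on every $\operatorname{Hom}(\Delta(\lambda),-)$ is an epimorphism with good kernel.*

(c) *$\operatorname{Ext}^i(Y,M)=0$ for $Y\in\operatorname{Filt}$, $M$ good and $i>0$.*

(d) *Let $Z\in\operatorname{Filt}_\Sigma$. If no element of $\Sigma$ is $\ge\mu$, then $\operatorname{Hom}(\Delta(\mu),Z)=0$. If none is $>\mu$, then $\operatorname{Ext}^1(\Delta(\mu),Z)=0$. For an arbitrary coideal $\Omega$, both $\operatorname{Hom}$ and $\operatorname{Ext}^1$ vanish from $\operatorname{Filt}_\Omega$ to $\operatorname{Filt}_{\Lambda\setminus\Omega}$.*

*Proof.* By (E2), every extension of $X\in\mathcal F$ by $M$ is the pushout of an exact sequence $0\to K\to Y\to X\to0$ in $\mathcal F$ along a map $K\to M$. This gives the criterion in (a). The closure properties follow because sums and products in $\operatorname{Lex}\mathcal F$ are pointwise, together with the nine lemma.

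In (b), induction on filtration length gives surjectivity on $\operatorname{Hom}(X,-)$ for all $X\in\mathcal F$. The map is epimorphic by (E1), and its kernel is good by the nine lemma.

For $i=1$, (c) is Eklof's lemma. For larger $i$, embed $M$ in an injective. The cokernel is good by (a), so we can shift dimension.

For (d), note that the object $K$ above is finitely generated. So if $M$ is a directed union of subobjects $M_j$, every class in $\operatorname{Ext}^1(X,M)$ comes from some $\operatorname{Ext}^1(X,M_j)$. The same holds for $\operatorname{Hom}$. The first two assertions follow by transfinite induction on $Z$. The last follows by transfinite induction in the first variable and Eklof's lemma. ∎

## 3. The Ringel dual of a standard system

Fix $\lambda$. For $\mu\le\lambda$, let $d(\mu)$ be the maximal length of a chain from $\mu$ to $\lambda$. This is finite, and $\mu<\nu\le\lambda$ implies $d(\mu)>d(\nu)$.

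Put $X_0=W_0=\Delta(\lambda)$ and $E_\lambda=k$. Given $X_{n-1}$, put $E_\mu=\operatorname{Ext}^1(\Delta(\mu),X_{n-1})$ for each $\mu$ with $d(\mu)=n$. Form the universal extension
$$0\to X_{n-1}\to X_n\to W_n=\bigoplus_{d(\mu)=n}E_\mu\otimes\Delta(\mu)\to0 .$$
Distinct weights in this sum are incomparable, so $\operatorname{Hom}(\Delta(\mu),W_n)=E_\mu$. Universality means that each connecting map $E_\mu\to E_\mu$ is the identity. The extension exists because $\operatorname{Ext}^1$ turns sums in the first variable into products.

Set $T(\lambda)=\bigcup_nX_n$. A *tilting sum* is any direct sum of objects $T(\mu)$.

**Lemma 3.1.**

(a) *$T(\lambda)$ is good. The space $\operatorname{Hom}(\Delta(\mu),T(\lambda))$ is finite-dimensional, is zero unless $\mu\le\lambda$, and equals $k$ for $\mu=\lambda$.*

(b) *An endomorphism of $T(\lambda)$ that is nonzero on $\Delta(\lambda)$ is invertible. Up to isomorphism, $T(\lambda)$ is the only indecomposable good object containing $\Delta(\lambda)$ with quotient in $\operatorname{Filt}$.*

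(c) *For an arbitrary coideal $\Omega$, there is a unique subobject $T(\lambda)^\Omega\in\operatorname{Filt}_\Omega$ with quotient in $\operatorname{Filt}_{\Lambda\setminus\Omega}$. Morphisms preserve these subobjects. For $\Omega\subseteq\Omega'$ we have $T(\lambda)^{\Omega'}/T(\lambda)^\Omega\in\operatorname{Filt}_{\Omega'\setminus\Omega}$. For finitely generated coideals, these subquotients lie in $\mathcal F_{\Omega'\setminus\Omega}$, the $T(\lambda)^\Omega$ lie in $\mathcal F_\Omega$, and their directed union is $T(\lambda)$.*

(d) *Each $Y\in\operatorname{Filt}_\Sigma$ embeds in a sum of objects $T(\mu)$, $\mu\in\Sigma$, with cokernel in $\operatorname{Filt}$. The sum can be taken finite if $Y\in\mathcal F_\Sigma$.*

*Proof.* (a) By Lemma 2.2(d), only factors labelled in the finite interval $[\mu,\lambda]$ contribute to $\operatorname{Hom}(\Delta(\mu),-)$ or $\operatorname{Ext}^1(\Delta(\mu),-)$. Induction on $d(\mu)$ shows that $E_\mu$ is finite-dimensional. The assertions about $\operatorname{Hom}$ follow.

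If $\mu\not<\lambda$, then $\operatorname{Ext}^1(\Delta(\mu),T(\lambda))=0$ by Lemma 2.2(d). If $\mu<\lambda$ and $n=d(\mu)$, that lemma gives $\operatorname{Ext}^1(\Delta(\mu),T(\lambda)/X_{n-1})=0$. So every class in $\operatorname{Ext}^1(\Delta(\mu),T(\lambda))$ comes from $E_\mu$. These classes already vanish in $X_n$.

(b) An endomorphism $\varphi$ preserves each $X_n$, by Lemma 2.2(d). Suppose it is invertible on $X_{n-1}$. It then acts invertibly on each $E_\mu$ with $d(\mu)=n$. By naturality of the connecting map it is invertible on $W_n$, and hence on $X_n$. This proves the first claim, and shows that $\operatorname{End}T(\lambda)$ is local.

If $T'$ is another object as in (b), Lemma 2.2(c) extends the identity of $\Delta(\lambda)$ to maps $T(\lambda)\to T'\to T(\lambda)$. The composite is invertible, so $T'\cong T(\lambda)$.

(c) Let $W_n^\Omega$ be the part of $W_n$ labelled by $\Omega$. We construct $X_n^\Omega\subseteq X_n$ with $X_n^\Omega\cap X_{n-1}=X_{n-1}^\Omega$ and with image $W_n^\Omega$ in $W_n$, starting from $X_0^\Omega=W_0^\Omega$.

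Inductively, $X_{n-1}/X_{n-1}^\Omega\in\operatorname{Filt}_{\Lambda\setminus\Omega}$. By Lemma 2.2(d), $W_n^\Omega$ lifts to $X_n/X_{n-1}^\Omega$. Let $X_n^\Omega$ be the preimage of this lift, and put $T(\lambda)^\Omega=\bigcup_n X_n^\Omega$.

Uniqueness, functoriality and monotonicity in $\Omega$ follow from the vanishing of $\operatorname{Hom}$ in Lemma 2.2(d). The filtration $(X_n)$ induces the layers $W_n^{\Omega'}/W_n^\Omega$ on $T(\lambda)^{\Omega'}/T(\lambda)^\Omega$. The remaining claims follow, because a finitely generated coideal contains only finitely many weights $\le\lambda$.

(d) Induct along the filtration $(Y_\alpha)$. Suppose $Y_\alpha\hookrightarrow T_\alpha$ is constructed and $Y_{\alpha+1}/Y_\alpha=\Delta(\mu)$. Since $T_\alpha$ is good, the embedding extends to a map $Y_{\alpha+1}\to T_\alpha$. Together with $Y_{\alpha+1}\to\Delta(\mu)\subseteq T(\mu)$, this embeds $Y_{\alpha+1}$ in $T_\alpha\oplus T(\mu)$. The new cokernel is an extension of $T(\mu)/\Delta(\mu)$ by the old one. Take unions at limit ordinals. ∎

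Define the algebra $R$ by $f_\mu Rf_\lambda=\operatorname{Hom}(T(\lambda),T(\mu))$. Let $\mathfrak a_\Omega$ be spanned by the maps that vanish on the subobject $T(\lambda)^\Omega$ of their source. By Lemma 3.1(c) these are two-sided ideals. Take them as a base of neighbourhoods of zero. When $\mathcal G$ consists of modules, this is the topology of pointwise convergence.

For $X\in\mathcal F$, define the left $R$-module
$$\Phi X=\bigoplus_\mu\operatorname{Hom}(X,T(\mu)).$$

**Proposition 3.2.** *$R$ is $\Lambda^{\rm op}$-quasi-hereditary, with $J_\Omega=\mathfrak a_\Omega$ and $\Delta_R(\lambda)=\Phi\Delta(\lambda)$. The functor $\Phi$ is an equivalence of exact categories $\mathcal F^{\rm op}\simeq\mathcal F(R)$.*

We first record an observation valid for any algebra satisfying (Q1). If $\Gamma\subseteq\Gamma'$, then $J_\Gamma=J_{\Gamma'}+\sum_{\nu\notin\Gamma}Ae_\nu A$, because $J_{\Gamma'}$ is open. Hence
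$$\operatorname{Mod}A_\Gamma=\{M\in\operatorname{Dis}A: e_\nu M=0\text{ for }\nu\notin\Gamma\}.\tag{1}$$
This is a Serre subcategory of $\operatorname{Dis}A$, so $\operatorname{Ext}^1$ between its objects can be computed inside it.

*Proof.* **The ideals.** The ideal $\mathfrak a_\Omega$ is open, hence closed. It contains $f_\nu$ for $\nu\notin\Omega$, since then $T(\nu)^\Omega=0$. So $J_\Omega\subseteq\mathfrak a_\Omega$.

Conversely, let $\varphi:T(\lambda)\to T(\mu)$ lie in $\mathfrak a_\Omega$, and let $\Omega'\supseteq\Omega$. By Lemma 3.1(d), embed $Y=T(\lambda)^{\Omega'}/T(\lambda)^\Omega$ in a finite sum $T'$ of objects $T(\nu)$ with $\nu\notin\Omega$. By Lemma 2.2(c), the map $Y\to T(\mu)$ induced by $\varphi$ extends to $\beta:T'\to T(\mu)$. Likewise $T(\lambda)^{\Omega'}\to Y\to T'$ extends to $\alpha:T(\lambda)\to T'$. Then $\varphi-\beta\alpha\in\mathfrak a_{\Omega'}$. Since $\Omega'$ was arbitrary, $\varphi\in J_\Omega$.

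**The axioms.** Lemma 2.2(c) now gives
$$R_\Omega f_\lambda=\Phi\big(T(\lambda)^\Omega\big).\tag{2}$$
So (Q1) follows from Lemma 3.1(a),(c). Since $T(\lambda)^{\ge\lambda}=\Delta(\lambda)$, we get $\Delta_R(\lambda)=\Phi\Delta(\lambda)$. The functor $\Phi$ is exact, so (Q3) follows from (2).

For (Q2), we have $f_\lambda\Phi\Delta(\lambda)=k$. Suppose a composite $\Delta(\lambda)\to T(\mu)\to T(\lambda)$ is nonzero. Extend the first map to $T(\lambda)$. Lemma 3.1(b) makes $T(\lambda)$ a summand of $T(\mu)$, so the two are isomorphic. Lemma 3.1(a) then gives $\lambda=\mu$. This proves (Q2).

**The equivalence.** Given $X,Y\in\mathcal F$, choose $\Omega$ with $X,Y\in\mathcal F_\Omega$. Put $U_\lambda=T(\lambda)^\Omega$ for $\lambda\in\Omega$. Since $\operatorname{Hom}(Y,T(\lambda)/U_\lambda)=0$ and $T(\lambda)$ is good,
$$\operatorname{Hom}(Y,U_\lambda)=f_\lambda\Phi Y,\qquad \operatorname{Ext}^1(Y,U_\lambda)=0.$$
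Every map $Y\to T(\mu)$ lands in $T(\mu)^\Omega$, so $\Phi Y$ is an $R_\Omega$-module. By (2), $\operatorname{Hom}(Y,U_\lambda)=\operatorname{Hom}_R(\Phi U_\lambda,\Phi Y)$.

The argument of Lemma 3.1(d) gives a coresolution $X\to U^\bullet$ by finite sums of the $U_\lambda$, with all cokernels in $\mathcal F_\Omega$. By (2), $\Phi U^\bullet$ is a projective resolution of $\Phi X$ over $R_\Omega$. The isomorphism $\operatorname{Hom}(Y,U^\bullet)\cong\operatorname{Hom}_R(\Phi U^\bullet,\Phi Y)$ shows that $\Phi$ is bijective on $\operatorname{Hom}$ and $\operatorname{Ext}^1$. Hence $\Phi$ reflects exactness, and it is essentially surjective by induction on filtration length. ∎

## 4. Recovering the algebra

Let $A$ be $\Lambda$-quasi-hereditary.

**Lemma 4.1.** *$\mathcal F(A)$ is a standard system with envelope $\operatorname{Dis}A$.*

*Proof.* The space $\operatorname{Hom}(\Delta(\lambda),\Delta(\mu))$ embeds in $e_\lambda\Delta(\mu)$. Choose $\Gamma$ containing $\lambda$ and $\mu$, and let $K$ be the kernel in (Q3). By (1), $\operatorname{Ext}^1(\Delta(\lambda),\Delta(\mu))$ is a quotient of $\operatorname{Hom}(K,\Delta(\mu))$. The axioms of a standard system follow.

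Discrete modules are closed under submodules, quotients and sums, and they are generated by the modules $P_\Gamma(\lambda)\in\mathcal F(A)$. So $\operatorname{Dis}A$ is Grothendieck and (E1) holds.

In (E2) we may replace $M$ by a finitely generated submodule, which is an $A_\Gamma$-module for some $\Gamma$. If $X$ has factors $\Delta(\lambda_i)$, the horseshoe lemma and (Q3) give a deflation $\bigoplus_iP_\Gamma(\lambda_i)\to X$. It lifts to $M$ by projectivity. ∎

By (Q2), $\Delta(\lambda)$ has a unique simple quotient $L(\lambda)$, which is one-dimensional. Put
$$I_\Gamma(\lambda)=(e_\lambda A_\Gamma)^\vee,\qquad I(\lambda)=\bigcup_\Gamma I_\Gamma(\lambda).$$
Then $O_\Gamma I(\lambda)=I_\Gamma(\lambda)$. The usual adjunction for each $A_\Gamma$ gives, in the limit,
$$\operatorname{Hom}_A(M,I(\lambda))=(e_\lambda M)^*\qquad(M\in\operatorname{Dis}A).\tag{3}$$

**Lemma 4.2.** *$I(\lambda)$ is the injective hull of $L(\lambda)$. The standard system $\mathcal F(A)$ determines $A$ up to isomorphism.*

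*Proof.* By (3), $I(\lambda)$ is injective and contains $L(\lambda)$. By (3) and (Q1),
$$\operatorname{Hom}(I(\lambda),I(\mu))=e_\lambda Ae_\mu ,\tag{4}$$
where $a$ acts as the transpose of left multiplication by $a$.

Let $S$ be a simple $A_\Gamma$-module. Its support has a maximal element $\mu$, since $\Gamma$ is upper finite. By (Q3), a surjection $P_\Gamma(\mu)\to S$ factors through $\Delta(\mu)$. So $S\cong L(\mu)$.

It follows that, for $\lambda\in\Gamma$, the finite-dimensional algebra $e_\lambda A_\Gamma e_\lambda$ has just one simple module, of dimension one. It is therefore local. So is the inverse limit $e_\lambda Ae_\lambda$. Thus $I(\lambda)$ is indecomposable, which proves the first claim.

By Lemmas 2.1 and 4.1, $\mathcal F(A)$ determines $\operatorname{Dis}A$ together with the $\Delta(\lambda)$. It hence determines the $L(\lambda)$ and the $I(\lambda)$, and (4) recovers the algebra. The topology is recovered too. Indeed, $e_\lambda J_\Gamma e_\mu$ consists of the maps vanishing on $O_\Gamma I(\lambda)$. By (1) and (3), $O_\Gamma I(\lambda)$ is the largest subobject with no nonzero map to any $I(\nu)$, $\nu\notin\Gamma$. ∎

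**Lemma 4.3.** *The module $\nabla(\lambda)$ is good, and $\dim\operatorname{Hom}(\Delta(\mu),\nabla(\lambda))=\delta_{\lambda\mu}$. A good module $M$ with $\sum_\mu\dim\operatorname{Hom}(\Delta(\mu),M)<\infty$ has a finite $\nabla$-filtration, with these dimensions as multiplicities. The algebra $A^{\rm op}$ is $\Lambda$-quasi-hereditary.*

*Proof.* Each $I_\Gamma(\lambda)$ is good. For $\mu\in\Gamma$, the required vanishing of $\operatorname{Ext}^1(\Delta(\mu),-)$ follows from injectivity over $A_\Gamma$. For $\mu\notin\Gamma$, it follows because the kernel of $P_{\Gamma'}(\mu)\to\Delta(\mu)$ is generated in weights outside $\Gamma$.

By (3), $\operatorname{Hom}(\Delta(\mu),I_\Gamma(\lambda))$ equals $(e_\lambda\Delta(\mu))^*$ for $\mu\in\Gamma$. It is zero for other $\mu$. Taking $\Gamma=\{\mu\le\lambda\}$ proves the first assertion.

For any discrete $M$, (Q3) gives
$$e_\kappa M\ne0\ \Longrightarrow\ \operatorname{Hom}(\Delta(\mu),M)\ne0\text{ for some }\mu\ge\kappa.\tag{5}$$
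Let $M\ne0$ be as in the second assertion. Let $\Gamma$ be generated by the weights $\mu$ with $\operatorname{Hom}(\Delta(\mu),M)\ne0$, and choose a maximal such $\mu$. By (5), $M$ is an $A_\Gamma$-module and $I_\Gamma(\mu)=\nabla(\mu)$. By (3) there is then a nonzero composite $\Delta(\mu)\to M\to\nabla(\mu)$. By Lemma 2.2(b), the second map is surjective with good kernel. Induction on the sum of dimensions finishes the argument.

For $\lambda\in\Gamma$, this applies to the good module $I_\Gamma(\lambda)/\nabla(\lambda)$. It therefore has a finite filtration by modules $\nabla(\mu)$ with $\mu>\lambda$. Dualizing gives (Q3) for $A^{\rm op}$.

Axiom (Q1) is left-right symmetric. So is (Q2), which says that $e_\lambda A_{\le\lambda}e_\lambda=k$ and $e_\lambda Ae_\mu Ae_\lambda\subseteq J_{\le\lambda}$ for $\mu\neq\lambda$. ∎

**Proof of Theorem A.** Part (1) follows from Lemmas 4.1 and 3.1 and Proposition 3.2. That proposition also gives $\mathcal F(A^\natural)\simeq\mathcal F(A)^{\rm op}$.

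The assignment in (3) is injective by Lemma 4.2. It is surjective by Proposition 3.2 applied to $\mathcal F^{\rm op}$. Since $\mathcal F(A^{\natural\natural})\simeq\mathcal F(A)$, we get $A^{\natural\natural}\cong A$.

The algebra $A^{\rm op}$ is quasi-hereditary by Lemma 4.3. The remaining isomorphism $(A^{\rm op})^\natural\cong(A^\natural)^{\rm op}$ is proved at the end of §5.1. ∎

## 5. The Ringel functor

Let $M$ be good, and form the sum of all maps $T(\lambda)\to M$, over all $\lambda$. By Lemma 2.2(c), this map is surjective on every $\operatorname{Hom}(\Delta(\lambda),-)$. By Lemma 2.2(b), it is an epimorphism with good kernel.

Iterating gives a *tilting resolution* $T_\bullet\to M$, whose terms are tilting sums and whose syzygies are good. By Lemma 2.2(c),
$$\operatorname{Ext}^i_A(M,M')=H^i\operatorname{Hom}_A(T_\bullet,M')\qquad(M'\text{ good}).\tag{6}$$

### 5.1. The duality $D$ and Theorem B(3)

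By Lemmas 2.1 and 2.2(a), good $A$-modules are the exact contravariant functors on $\mathcal F(A)$. By Proposition 3.2, good $R$-modules are the exact covariant functors on $\mathcal F(A)$. In both cases, short exact sequences of good modules correspond to pointwise exact sequences.

Pointwise linear duality therefore defines exact contravariant functors $D$ in both directions, with
$$\operatorname{Hom}_R(\Phi X,DM)=\operatorname{Hom}_A(X,M)^*,\qquad \operatorname{Hom}_A(X,DN)=\operatorname{Hom}_R(\Phi X,N)^* .$$
They turn sums into products and satisfy $\operatorname{Hom}_R(N,DM)=\operatorname{Hom}_A(M,DN)$. They are mutually inverse on modules of finite type.

Since $\operatorname{Hom}_A(X,T(\lambda))^*=(f_\lambda\Phi X)^*$, formula (3) gives $DT_A(\lambda)=I_R(\lambda)$. By the double duality already proved, the roles of $A$ and $R$ can be exchanged, so $DT_R(\lambda)=I_A(\lambda)$. In particular, $D$ sends every tilting sum to an injective module.

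For $M$ of finite type,
$$\operatorname{Hom}_A(T(\lambda),M)=\operatorname{Hom}_R(DM,I_R(\lambda))=(f_\lambda DM)^*,$$
naturally in $T(\lambda)$. That is, $\Psi M\cong(DM)^\vee$.

If $T_\bullet\to M$ is a tilting resolution, then $DM\to DT_\bullet$ is an injective resolution. For $M'$ good of finite type, $\operatorname{Hom}_R(DM',DT_\bullet)=\operatorname{Hom}_A(T_\bullet,M')$. By (6), $\operatorname{Ext}^i_R(DM',DM)\cong\operatorname{Ext}_A^i(M,M')$. This proves Theorem B(3).

Lemma 4.3 gives $D\nabla_A(\lambda)=\nabla_R(\lambda)$. So $D$ restricts to a duality between the categories of finitely $\nabla$-filtered modules. Applying $(-)^\vee$ on both sides gives $\mathcal F(R^{\rm op})\simeq\mathcal F(A^{\rm op})^{\rm op}$. By Theorem A(3), $(A^{\rm op})^\natural\cong R^{\rm op}$. This completes the proof of Theorem A.

### 5.2. Contramodules

We use the usual definition [PS], with one component for each weight. Call a family $r_s\in f_{\lambda_s}Rf_\mu$ *null* if, for each $\Omega$, all but finitely many $r_s$ lie in $J_\Omega$.

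For a set $S$ with a grading $s\mapsto\lambda_s\in\Lambda$, let $S[[R]]$ be the graded set whose $\mu$-component consists of the formal sums $\sum_s s\,r_s$ with $(r_s)$ null. Substitution of formal sums, which converges by (Q1), makes $S\mapsto S[[R]]$ a monad on $\Lambda$-graded sets. A *right $R$-contramodule* is an algebra over this monad.

Thus a contramodule is a right $R$-module equipped with sums $\sum n_sr_s$ for null families. These sums are additive in $(n_s)$, so they pass to kernels and cokernels. Contramodules therefore form an abelian category. The *free* contramodules $S[[R]]$ supply enough projectives. The reduction of $S[[R]]$ modulo $J_\Omega$ is $\bigoplus_sf_{\lambda_s}R_\Omega$. Every right $R_\Omega$-module, such as $\Delta^r(\lambda)$ or $\nabla^r(\lambda)$ for $\lambda\in\Omega$, is a contramodule.

The module $T(\mu)$ is the union of its finitely generated submodules $T(\mu)^\Omega$. Hence maps $T(\mu)\to\bigoplus_sT(\lambda_s)$ are exactly the null families. Composition thus makes $\Psi M$ a contramodule, and $\Psi(\bigoplus_s T(\lambda_s))=S[[R]]$. For each tilting sum $T'$ we obtain
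$$\operatorname{Hom}(\Psi T',\Psi M)=\operatorname{Hom}_A(T',M).\tag{7}$$
In particular, $\Psi$ is an equivalence from tilting sums to free contramodules.

There is also an isomorphism, natural in the tilting sum $T'$,
$$\operatorname{Hom}_A(\Delta(\lambda),T')^*\cong\operatorname{Hom}(\Psi T',\nabla^r(\lambda)).\tag{8}$$
It sends $\xi$ to the map $t\mapsto(u\mapsto\xi(tu))$, where $t:T(\mu)\to T'$ and $u:\Delta(\lambda)\to T(\mu)$. It is bijective because both sides equal $\prod_s\operatorname{Hom}(\Delta(\lambda),T(\lambda_s))^*$.

### 5.3. Proof of Theorem B(1) and B(2)

By Lemma 2.2(c), $\Psi$ is exact on good modules. So it sends a tilting resolution of $M$ to a free resolution of $\Psi M$. Formulas (6) and (7) prove B(2), including full faithfulness.

If $\Psi T_\bullet$ is a free resolution of a contramodule $N$, then (8) gives
$$\operatorname{Ext}^i(N,\nabla^r(\lambda))=\big(H_i\operatorname{Hom}(\Delta(\lambda),T_\bullet)\big)^*.$$
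For $N=\Psi M$ with $M$ good, this vanishes when $i>0$.

Conversely, let $N$ satisfy $\operatorname{Ext}^1(N,\nabla^r(\lambda))=0$ for all $\lambda$. Choose a free resolution, which has the form $\Psi T_\bullet$ by (7). The functor $X\mapsto\operatorname{Hom}(X,T_\bullet)$ sends short exact sequences in $\mathcal F(A)$ to short exact sequences of complexes. By induction on filtration length, $H_1\operatorname{Hom}(X,T_\bullet)=0$ for all $X\in\mathcal F(A)$. Therefore $X\mapsto H_0\operatorname{Hom}(X,T_\bullet)$ is exact, and it is represented by a good module $M$.

By Lemma 2.2(b), the induced map $T_0\to M$ is an epimorphism with good kernel $Z$. The map $T_1\to Z$ is surjective on every $\operatorname{Hom}(X,-)$, so it too is an epimorphism with good kernel. Hence $\Psi T_1\to\Psi T_0\to\Psi M\to0$ is exact, and $N\cong\Psi M$. The inverse of $\Psi$ is exact by B(2) for $i=1$.

It remains to compute $\Psi\nabla(\lambda)$. Extend a nonzero map $\Delta(\lambda)\to\nabla(\lambda)$ to $\pi:T(\lambda)\to\nabla(\lambda)$. By Lemma 2.2(b), $\pi$ is an epimorphism with good kernel $Z$. So $f_\lambda R\to\Psi\nabla(\lambda)$ is surjective with kernel $\Psi Z$.

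We have $\operatorname{Hom}(\Delta(\nu),Z)=0$ for $\nu\ge\lambda$. Hence every map $T(\mu)\to Z$ kills $T(\mu)^{\ge\lambda}$. Conversely, $\operatorname{Hom}(T(\mu)/T(\mu)^{\ge\lambda},\nabla(\lambda))=0$ by Lemma 4.3, so a map $T(\mu)\to T(\lambda)$ killing $T(\mu)^{\ge\lambda}$ lands in $Z$. Thus $\Psi Z=f_\lambda J_{\ge\lambda}$ and $\Psi\nabla(\lambda)=\Delta^r(\lambda)$. ∎

## 6. Proof of Theorem C

Let $\mathcal K$ be the homotopy category of unbounded complexes of good $A$-modules. Put
$$h(M)=\big(H^n\operatorname{Hom}(\Delta(\lambda),M)\big)_{n,\lambda},$$
and let $\mathcal N\subseteq\mathcal K$ be the thick subcategory on which $h$ vanishes. Equivalently, $M\in\mathcal N$ if $\operatorname{Hom}(X,M)$ is acyclic for all $X\in\mathcal F(A)$. We show that both sides of Theorem C are equivalent to $\mathcal K/\mathcal N$.

**Step 1.** *Every $M\in\mathcal K$ receives a map from a complex of tilting sums that is surjective on $h$.*

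By Lemma 3.1(d), there is a coresolution $\Delta(\lambda)\to T^0\to T^1\to\cdots$ by tilting sums such that $C^0=\Delta(\lambda)$ and all $C^{j+1}=T^j/C^j$ lie in $\operatorname{Filt}$.

Let $z_0:\Delta(\lambda)\to M^n$ be a cocycle. Given $z_j:C^j\to M^{n+j}$ with $dz_j=0$, extend it to $g_j:T^j\to M^{n+j}$ by Lemma 2.2(c). Then $dg_j$ induces $z_{j+1}:C^{j+1}\to M^{n+j+1}$ with $dz_{j+1}=0$. Placing $T^j$ in degree $n+j$, the $g_j$ form a chain map whose image on $h$ contains the class of $z_0$. Take the direct sum over all cocycles.

**Step 2.** *Every $M\in\mathcal K$ has a map to a complex of injectives that is injective on $h$.*

Apply Step 1 over $R$ to obtain $T'\to DM$. Its adjoint $M\to DT'$ has as target a complex of injectives, by §5.1. Componentwise, and up to reversing degrees, it induces the injective map
$$h(M)\to h(M)^{**}=h(DM)^*\to h(T')^*.$$

**Step 3.** *The maps in Steps 1 and 2 can be chosen bijective on $h$.*

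Put $M_0=M$ and $M_{j+1}=\operatorname{cone}(T_j\to M_j)$, using Step 1. The maps $M_j\to M_{j+1}$ are termwise split injections and are zero on $h$. Since each $\Delta(\lambda)$ is finitely generated, the colimit $M_\infty$ lies in $\mathcal N$. The quotient $M_\infty/M$ is a complex of tilting sums, and $(M_\infty/M)[-1]\to M$ is bijective on $h$.

Dually, put $M'_0=M$ and $M'_{j+1}=\operatorname{cone}(M'_j\to I_j)[-1]$, using Step 2. The maps $M'_{j+1}\to M'_j$ are termwise split surjections and are zero on $h$. In the Milnor sequence for the tower $\operatorname{Hom}(\Delta(\lambda),M'_j)$, both the $\varprojlim$ and the $\varprojlim^1$ terms vanish. So the limit $M'_\infty$, taken in $\operatorname{Dis}A$, lies in $\mathcal N$. The kernel $I$ of $M'_\infty\to M$ is termwise a product of injectives, and $M\to I[1]$ is bijective on $h$.

**Step 4: the equivalence.** We use the following standard fact [KS, §10.2]. Let $\mathcal K'\subseteq\mathcal K$ be a full triangulated subcategory. Suppose every object of $\mathcal K$ has a map to an object of $\mathcal K'$ with cone in $\mathcal N$, or every object receives such a map. Then $\mathcal K'/(\mathcal K'\cap\mathcal N)\simeq\mathcal K/\mathcal N$. By Step 3, this applies to complexes of injectives and to complexes of tilting sums.

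For a complex $I$ of injectives, $e_\lambda O_\Gamma I=\operatorname{Hom}(P_\Gamma(\lambda),I)$. The modules $P_\Gamma(\lambda)$ lie in $\mathcal F(A)$ and include all standard modules. So $I\in\mathcal N$ exactly when every $O_\Gamma I$ is acyclic.

For a complex $T'$ of tilting sums, (2) identifies the $\mu$-component of the reduction of $\Psi T'$ modulo $J_\Omega$ with $\operatorname{Hom}(T(\mu)^\Omega,T')$. The modules $T(\mu)^\Omega$ also lie in $\mathcal F(A)$ and include all standard modules. So $T'\in\mathcal N$ exactly when all these reductions are acyclic. Therefore
$$D^{\rm si}(A)\simeq\mathcal K/\mathcal N\simeq D_{\rm si}(R).$$
In $\mathcal K/\mathcal N$, a good module is isomorphic both to its injective resolution and to its tilting resolution. So this equivalence extends $\Psi$.

**Step 5: bounded complexes.** A complex of injectives in $\mathcal N$ is the directed union of its acyclic subcomplexes $O_\Gamma I$, so it is acyclic.

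Let $T'\in\mathcal N$ be a complex of tilting sums. Each cocycle module of $T'$ represents a left exact functor that is a pointwise quotient of an exact functor. It is therefore good. Hence $\Psi T'$ is acyclic.

In the homotopy category, bounded below complexes of injectives receive no nonzero maps from acyclic complexes. Bounded above complexes of projectives have no nonzero maps to acyclic complexes. This gives the two full embeddings.

**Step 6: upper finite posets.** Suppose $\Lambda$ is upper finite. If $\Gamma$ contains all $\mu\ge\lambda$, then (Q3), (1) and (Q1) give $J_\Gamma e_\lambda=0$. Thus $\operatorname{Dis}A=\operatorname{Mod}A$ and $Ae_\lambda\in\mathcal F(A)$. By (Q3) and descending induction on $\lambda$, a complex of good modules lies in $\mathcal N$ exactly when it is acyclic. Every complex of modules has a quasi-isomorphism to a complex of injectives. Hence $D^{\rm si}(A)=D(\operatorname{Mod}A)$.

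It remains to show that a complex $T'\in\mathcal N$ of tilting sums is contractible. Let $\Omega_n$ be the set of weights from which every ascending chain has length less than $n$. These coideals, which need not be finitely generated, exhaust $\Lambda$. Their successive differences are antichains.

Lemma 3.1(c) gives an exhaustive filtration of $T'$ by subcomplexes $F_n=(T')^{\Omega_n}$, with $F_0=0$. By Lemma 2.2(d), $F_{n+1}/F_n$ has the form $\bigoplus_\lambda V_\lambda\otimes\Delta(\lambda)$ for complexes of vector spaces $V_\lambda$. Since $h(T')=0$, every chain map $F_{n+1}/F_n\to T'$ is null-homotopic.

Start with $\varphi_0=\mathrm{id}$, and suppose the chain map $\varphi_n$ vanishes on $F_n$. Choose a null-homotopy of the induced map $F_{n+1}/F_n\to T'$. By Lemma 2.2(c), it extends to a map $s_n:T'\to T'$ of degree $-1$ vanishing on $F_n$. Then $\varphi_{n+1}=\varphi_n-ds_n-s_nd$ vanishes on $F_{n+1}$. The pointwise finite sum $\sum_n s_n$ is a contracting homotopy. ∎

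## 7. Proof of Theorem D, and examples

### 7.1. Highest weight categories of Cline, Parshall and Scott

As recalled in [MZ, §§1 and 4], $\mathcal C$ is the category of discrete modules over a basic pseudocompact algebra $\widehat A$, with $1=\sum_\lambda e_\lambda$. Its simple modules are one-dimensional by hypothesis. Put $A=\bigoplus_{\lambda,\mu} e_\lambda\widehat Ae_\mu$.

The injective hull $E(\lambda)$ of $L(\lambda)$ in $\mathcal C$ is the continuous dual of $e_\lambda\widehat A$. Its largest submodule $E_\Gamma(\lambda)$ supported in $\Gamma$ is the annihilator of $e_\lambda J_\Gamma$. By local finiteness, $E(\lambda)=\bigcup_\Gamma E_\Gamma(\lambda)$.

By [CPS, Theorem 3.5], the objects supported in $\Gamma$ form a highest weight category with the same costandard objects. So for $\lambda\in\Gamma$, the module $E_\Gamma(\lambda)$ has a filtration starting with $\nabla(\lambda)=E_{\le\lambda}(\lambda)$. Its other factors are $\nabla(\mu)$ with $\lambda<\mu\in\Gamma$, each occurring finitely often. By interval-finiteness, this filtration is finite.

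Costandard objects have finite composition multiplicities, so $E_\Gamma(\lambda)$ has finite-dimensional weight spaces. Dualizing gives (Q1) and (Q3) for $A^{\rm op}$. Axiom (Q2) holds because $e_\lambda\nabla(\lambda)$ is the submodule $L(\lambda)$. By Lemma 4.3, $A$ is $\Lambda$-quasi-hereditary.

Since $A$ is dense in $\widehat A$, restriction embeds $\mathcal C$ fully faithfully in $\operatorname{Dis}A$. Conversely, let $V\in\operatorname{Dis}A$ be finite-dimensional, and let $e$ be the sum of the $e_\lambda$ over its support. Let $a\in\widehat A$ act on $V$ as $eae$. This action is continuous. It is multiplicative because, in the convergent sum $eabe=\sum_\nu eae_\nu be$, the terms with $\nu$ outside the support act as zero. So the image of $\mathcal C$ consists exactly of the unions of finite-dimensional modules. ∎

If all $\Delta(\lambda)$ are finite-dimensional, then so are the generators $P_\Gamma(\lambda)$, and $\mathcal C=\operatorname{Dis}A$.

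This happens under the hypotheses of [MZ]. The finite-dimensional quotients of $\Delta(\lambda)$ separate its elements, because $A_{\le\lambda}$ acts faithfully on the locally finite module $\bigoplus_\mu E_{\le\lambda}(\mu)$. The Chevalley dual of each such quotient embeds in $\nabla(\lambda)$. So $\dim\Delta(\lambda)\le\dim\nabla(\lambda)<\infty$. Theorems A and B therefore apply to the categories of [MZ] themselves.

### 7.2. Sharpness

Suppose the open interval $N=(\mu,\lambda)$ is infinite. Take the quiver with vertex set $\Lambda$ and arrows $\nu\to\lambda$ and $\nu\to\mu$ for each $\nu\in N$. Let $A$ be its path algebra with the discrete topology, so that left modules are representations of the quiver.

For $\nu\in N$, the module $\Delta(\nu)$ is two-dimensional with weights $\nu$ and $\mu$. All other standard modules are simple. Every kernel in (Q3) is $0$ or $\Delta(\lambda)$, and (Q1)–(Q3) hold. The indecomposable module $Ae_\nu$ shows that $\operatorname{Ext}^1(\Delta(\nu),\Delta(\lambda))\ne0$ for all $\nu\in N$.

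Suppose $\mathcal F(R)\simeq\mathcal F(A)^{\rm op}$, and let $\Omega=\{\kappa\ge\mu\}$. The surjection $R_\Omega f_\lambda\to\Delta_R(\lambda)$ corresponds to an exact sequence
$$0\to\Delta(\lambda)\to U\to Y\to0$$
in $\mathcal F(A)$. Projectivity of $R_\Omega f_\lambda$ and (1) give $\operatorname{Ext}^1(\Delta(\nu),U)=0$ for $\nu\in N$. Hence $\operatorname{Hom}(\Delta(\nu),Y)\neq0$, and so $e_\nu Y\ne0$, for infinitely many $\nu$. But every object of $\mathcal F(A)$ is finite-dimensional. This is a contradiction. ∎

Allowing infinite filtrations does not restore finite multiplicities. If $U$ is good and $U/\Delta(\lambda)\in\operatorname{Filt}$, the same argument shows that every $\Delta(\nu)$, $\nu\in N$, occurs as a factor. Then $e_\mu U$ is infinite-dimensional.

### 7.3. Two examples

**General linear supergroups.** Over an algebraically closed field of characteristic different from $2$, the rational $GL(m|n)$-supermodules form a highest weight category with finite-dimensional standard objects [Zu]. By §7.1, this category is $\operatorname{Dis}A$ for a quasi-hereditary algebra $A$. Theorems A–C apply to the whole category, without truncating the weights.

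**Kac–Moody algebras.** For a complex symmetrizable Kac–Moody algebra, consider the weight modules on which $U(\mathfrak n_+)$ acts locally finitely. The usual order on $\mathfrak h^*$ is interval-finite. The truncated projectives of [RW] have finite Verma filtrations as in (Q3). The proof of Lemma 4.1 thus shows that this category is an envelope of the modules with a finite Verma filtration. By Theorem A(3) and Lemma 2.1, it is $\operatorname{Dis}A$ for a unique $A$.

Soergel [So] constructs an exact anti-equivalence of the Verma-filtered modules that sends $\Delta(\lambda)$ to $\Delta(-2\rho-\lambda)$. By Theorem A(3), $A^\natural\cong A$ after this relabelling. So $A$ is recovered from the morphisms between its own tilting modules, with the critical level included.

## References

[BB] A. Bodzenta, A. Bondal, *Abelian envelopes of exact categories and highest weight categories*, Math. Z. 308 (2024), Paper No. 8.

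[BS] J. Brundan, C. Stroppel, *Semi-infinite highest weight categories*, Mem. Amer. Math. Soc. 293 (2024), no. 1459.

[Bü] T. Bühler, *Exact categories*, Expo. Math. 28 (2010), 1–69.

[CPS] E. Cline, B. Parshall, L. Scott, *Finite-dimensional algebras and highest weight categories*, J. Reine Angew. Math. 391 (1988), 85–99.

[DR] V. Dlab, C. M. Ringel, *The module theoretical approach to quasi-hereditary algebras*, London Math. Soc. Lecture Note Ser. 168 (1992), 200–224.

[Dy] M. J. Dyer, *Stratified exact categories and highest weight representations*, preprint, University of Notre Dame.

[FG] J. Flake, J. Gruber, *Monoidal Ringel duality and monoidal highest weight envelopes*, arXiv:2512.19558.

[KS] M. Kashiwara, P. Schapira, *Categories and Sheaves*, Springer, 2006.

[MZ] F. Marko, A. N. Zubkov, *Pseudocompact algebras and highest weight categories*, arXiv:1104.3373.

[Po] L. Positselski, *Homological algebra of semimodules and semicontramodules*, arXiv:0708.3398.

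[PS] L. Positselski, J. Šťovíček, *The tilting-cotilting correspondence*, arXiv:1710.02230; and *∞-tilting theory*, arXiv:1711.06169.

[Ri] C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991), 209–223.

[RW] A. Rocha-Caridi, N. R. Wallach, *Projective modules over graded Lie algebras I*, Math. Z. 180 (1982), 151–177.

[So] W. Soergel, *Character formulas for tilting modules over Kac–Moody algebras*, Represent. Theory 2 (1998), 432–448.

[SS] M. Saorín, J. Šťovíček, *On exact categories and applications to triangulated adjoints and model structures*, Adv. Math. 228 (2011), 968–1007.

[Zh] C. Zhu, *Derived Ringel duality through finite subquotients of modular category $\mathcal O$*, arXiv:2611.04850.

[Zu] A. N. Zubkov, *Some properties of general linear supergroups and Schur superalgebras*, Algebra i Logika 45 (2006), 257–299.
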